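\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\def\T{\mathbb T}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\G{\mathcal G}\def\U{\mathcal U}\def\P{\mathcal P}\def\K{\mathcal K}
\def\DC{\mathrm{DC}}\def\eps{\varepsilon}

\begin{document}
\title{Measurable Rigidity of Quasi-periodic Matrix Cocycles:\\ the Critical Gevrey Index is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for almost every frequency, the Gevrey classes in which a measurable conjugacy between a cocycle on $\T\times GL(n,\C)$ and a Diophantine unitary constant must be regular. For index $\rho\le2$ the conjugacy is always Gevrey of the same index, with no assumption of smallness, boundedness or integrability. For every $\rho>2$ there are $SL(2,\R)$ cocycles which are measurably reducible and have unbounded iterates. In the $C^\infty$ class, over any Diophantine translation of $\T^d$, every H\"older cocycle of rotations is measurably conjugate to a smooth $SL(2,\R)$ cocycle.
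\end{abstract}

\section{Introduction}

We ask when a measurable reduction of a quasi-periodic cocycle to a constant is automatically regular. A cocycle is a skew product
\[
(\alpha,A):\ \T^d\times\C^n\to\T^d\times\C^n,\qquad (x,v)\mapsto(x+\alpha,A(x)v),
\]
where $\T^d=\R^d/\Z^d$ and $A:\T^d\to GL(n,\C)$. Its iterates are written $(m\alpha,A_m)$. A map $B:\T^d\to GL(n,\C)$ conjugates $(\alpha,A)$ to $(\alpha,C)$ if
\begin{equation}\label{conj}
B(x+\alpha)^{-1}A(x)B(x)=C(x),
\end{equation}
and $(\alpha,A)$ is reducible if $C$ can be taken constant. For a measurable conjugacy, \eqref{conj} is required almost everywhere and nothing is assumed about the size of $B$. We write $\G^\rho$ for the Gevrey class of index $\rho\ge1$, so that $\G^1$ is the analytic class.

The \emph{rigidity problem}, as posed by Hou and Popov \cite{HP}, is whether a measurably reducible $\G^\rho$ cocycle is $\G^\rho$ reducible. They gave a positive answer for $U(n)$ and Diophantine constants, locally for all $d$ and globally for $d=1$ and almost every $\alpha$. For compact groups in the analytic and smooth classes see Hou and You \cite{HY1,HY2} and Karaliolios \cite{Ka1}. Rigidity can fail if the constant is not Diophantine \cite{Ka2}.

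In a compact group the conjugacy is bounded, and this supplies the a priori bounds needed for renormalization \cite{Kr1}. For $SL(2,\R)$ a bound on the conjugacy has been a hypothesis. Krikorian \cite{Kr2} treated continuous conjugacies, and Avila and Krikorian \cite{AK} treated conjugacies in $L^2$; see \cite{CGYZ} for ultra-differentiable classes. We show that such a hypothesis is unnecessary exactly when $\rho\le2$.

We need some arithmetic conditions. Let $\DC(\gamma,\tau)$ be the set of $\alpha$ such that ${\rm dist}(\langle k,\alpha\rangle,\Z)\ge\gamma|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$. For irrational $\alpha\in(0,1)$ let $\alpha_m$ be its $m$-th image under the Gauss map. Let $\mathcal R$ be the set of $\alpha$ for which there are $\gamma>0$ and $1\le\tau<2$ with $\alpha_m\in\DC(\gamma,\tau)$ for infinitely many $m$. This set contains all numbers of bounded type, and it has full measure because the Gauss map is ergodic. Finally, $\Sigma(\alpha)$ is the set of $C\in U(n)$ for which there are $\chi,\nu>0$ such that
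\begin{equation}\label{sigma}
|\lambda-\lambda'e^{2\pi i\langle k,\alpha\rangle}|\ge\chi(1+|k|)^{-\nu},\qquad k\in\Z^d,
\end{equation}
for all eigenvalues $\lambda\neq\lambda'$ of $C$. Multiple eigenvalues are allowed, so $\Sigma(\alpha)$ contains the identity as well as almost every $C$.

\begin{Theorem}\label{rigid}
Let $\alpha\in\mathcal R$, $1\le\rho\le2$ and $A\in\G^\rho(\T,GL(n,\C))$. If a measurable map $B:\T\to GL(n,\C)$ conjugates $(\alpha,A)$ to a constant $C\in\Sigma(\alpha)$, then $B$ coincides almost everywhere with a map in $\G^\rho(\T,GL(n,\C))$.
\end{Theorem}

\begin{Theorem}\label{flex}
For every Diophantine $\alpha\in\T^d$ there is $\rho_0<\infty$ with the following property. For every $\rho>\rho_0$ and $C\in SO(2)$ there is $A\in\G^\rho(\T^d,SL(2,\R))$ such that $(\alpha,A)$ is measurably conjugate to $(\alpha,C)$ in $SL(2,\R)$, while
\[
\|A_m(0)\|\ge\exp(m^{\beta})\quad\text{for some $\beta>0$ and infinitely many $m\ge 1$}.
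\]
In particular no continuous map conjugates $(\alpha,A)$ to a unitary cocycle. For almost every $\alpha$ one can take $\rho_0=1+1/d$.
\end{Theorem}

Every $C\in U(n)$ with $n\ge2$ is unitarily equivalent to a block matrix ${\rm diag}(\lambda R,C')$ with $|\lambda|=1$ and $R\in SO(2)$. The two theorems therefore combine as follows.

\begin{Corollary}
For almost every $\alpha\in\T$, every $n\ge2$ and every $C\in\Sigma(\alpha)$, the following statement holds if and only if $\rho\le2$: every cocycle in $\G^\rho(\T,GL(n,\C))$ which is measurably conjugate to $(\alpha,C)$ is $\G^\rho$ conjugate to it.
\end{Corollary}

Over a Diophantine translation, a smooth cocycle of rotations is smoothly conjugate to one whose angle is an affine function of $x$. The next theorem shows that smooth $SL(2,\R)$ cocycles represent many more measurable classes of rotations.

\begin{Theorem}\label{real}
Let $\alpha\in\T^d$ be Diophantine. Every H\"older cocycle $\T^d\to SO(2)$ is measurably conjugate in $SL(2,\R)$ to a cocycle in $C^\infty(\T^d,SL(2,\R))$.
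\end{Theorem}

\begin{Remark}
Theorem \ref{rigid} applies to Bloch waves. Let $\alpha\in\mathcal R$, let $v\in\G^\rho(\T,\R)$ with $\rho\le2$, and let $E\in\R$. Suppose that a measurable $f\not\equiv0$ satisfies
\[
\lambda f(x+\alpha)+\bar\lambda f(x-\alpha)+v(x)f(x)=Ef(x),
\]
where $|\lambda|=1$ and \eqref{sigma} holds for the pair $\lambda,\bar\lambda$. Then $f\in\G^\rho$. Indeed, put $b=(f,\bar\lambda f(\cdot-\alpha))^T$ and $B=(b,\bar b)$. The determinant of $B$ is invariant, hence constant. It is not zero, since otherwise $\lambda^2$ would be an eigenvalue of the rotation. So $B$ conjugates the Schr\"odinger cocycle to ${\rm diag}(\lambda,\bar\lambda)$.
\end{Remark}

The index $2$ is also critical for the continuity of the Lyapunov exponent \cite{Kl,GWYZ,LTY}. Our proofs borrow ideas from that subject. We approximate Gevrey cocycles by trigonometric polynomials as in \cite{Kl}, and we use subharmonicity together with almost invariance as in \cite{BG,GS}. As in \cite{Yo,WY,GWYZ}, our examples rest on the fact that large norms amplify very small perturbations. Here this is combined with approximation by conjugation \cite{AnK}, which keeps exact control of the measurable class. The renormalization is that of \cite{Kr1,AK,HP}. We make no claim about compact groups when $d\ge2$, or about the optimal $\rho_0$ outside the case $d=1$, $\alpha$ typical.

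Sect.~2 contains the preliminaries. In Sect.~3 we prove a local result for unbounded conjugacies. It uses averaging along orbits, and its smallness condition does not involve the constant $\chi$ in \eqref{sigma}. In Sect.~4 we derive a priori bounds from measurability alone and prove Theorem \ref{rigid}. The bound $\rho\le2$ is used only for those a priori bounds. Theorems \ref{flex} and \ref{real} are proved in Sect.~5.

\section{Preliminaries}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the $C^r$ norm. The letter $K$ and the symbol $\lesssim$ stand for constants which do not depend on the scale under consideration. Except in Sect.~\ref{s21} and Sect.~5, we take $d=1$.

\subsection{Gevrey functions}\label{s21}

For fixed $\rho$ and $h>0$, the norm
\[
|f|_h=\sum_k\|\hat f(k)\|e^{h|k|^{1/\rho}}
\]
defines a Banach algebra, and $f\in\G^\rho$ if and only if $|f|_h<\infty$ for some $h>0$.

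Let $1<\rho'<\rho$ and let $\zeta\in\G^{\rho'}(\R^d)$ have compact support. Then $|\hat\zeta(\xi)|\lesssim e^{-c|\xi|^{1/\rho'}}$ for some $c>0$. The supremum over $t>0$ of $t^{1/\rho}-\frac c2(rt)^{1/\rho'}$ is $O(r^{-1/(\rho-\rho')})$. Hence for small $r$ the function $\zeta(\cdot/r)$, viewed on $\T^d$, satisfies
\begin{equation}\label{cutoff}
|\zeta(\cdot/r)|_1\lesssim\exp(Kr^{-\mu}),\qquad \mu=1/(\rho-\rho').
\end{equation}

\subsection{Approximation of $\G^2$ cocycles}

Let $A\in\G^2(\T,GL(n,\C))$, say $\|\hat A(k)\|\lesssim e^{-2a\sqrt{|k|}}$. Let $P^y$ be the Fourier sum of $A$ over $|k|\le(a/2\pi y)^2$, and let $\T_y=\{|{\rm Im}\,z|\le y\}/\Z$. On $\T_y$ the $k$-th term of $P^y$ is $O(e^{-a\sqrt{|k|}})$. So $P^y$ and its derivative are uniformly bounded on $\T_y$, and so is $(P^y)^{-1}$ if $y$ is small. Moreover there is $c>0$, fixed until the end of Sect.~4, such that
\begin{equation}\label{approx}
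\|A-P^y\|_r\le K_re^{-c/y},\qquad \sup_{\T_{y'}}\|P^{y'}-P^y\|\le Ke^{-c/y}\quad(y'\le y).
\end{equation}
Put $\ell(g)=\log\max(\|g\|,\|g^{-1}\|)$. This function is nonnegative and subadditive, and $\ell\circ P$ is subharmonic when $P$ is holomorphic and invertible. Set
\[
M(N)=\max_{0\le m\le N}\ \sup_{\T}\ell(A_m),\qquad S(y,N)=\max_{0\le m\le N}\ \sup_{\T_y}\ell(P^y_m).
\]
Both quantities are subadditive in $N$.

\begin{Lemma}\label{compare}
Let $y$ be small, $m\le N\le y^{-2}$ and $S(y,N)\le c/(4y)$. Then $|\ell(A_m)-\ell(P_m^y)|\le1$ on $\T$, and $|\ell(P^{y'}_m)-\ell(P^y_m)|\le1$ on $\T_{y'}$ for $y'\le y$. For each $r$, $\|(P_m^y)^{-1}A_m-I\|_r\to0$ uniformly as $y\to0$.
\end{Lemma}

\begin{proof}
Let $P=P^y$, and let $Q$ be $A$ or $P^{y'}$. Then
\[
P_m^{-1}Q_m=(I+E_{m-1})\cdots(I+E_0),\qquad E_j=P_{j+1}^{-1}\,(Q-P)(\cdot+j\alpha)\,P_j .
\]
By \eqref{approx}, $\|E_j\|\lesssim e^{-c/2y}$. For $Q=A$, the Cauchy estimates also give $\|E_j\|_r\le K_ry^{-r}e^{-c/2y}$. There are at most $y^{-2}$ factors.
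\end{proof}

\subsection{The cohomological equation}

For $C\in U(n)$ put $\U f=C^{-1}f(\cdot+\alpha)C$. The operator $\U$ preserves products and all the norms above. With $I+F=C^{-1}A$, equation \eqref{conj} reads $\U B=(I+F)B$.

Let $\P f$ be the orthogonal projection of $\hat f(0)$ on the commutant of $C$. For continuous $f$ it is the limit of $N^{-1}\sum_{i<N}\U^if$, so $\|\P f\|\le\|f\|_0$.

\begin{Lemma}\label{cohom}
Let $\alpha\in\DC(\gamma,\tau)$, let $C$ satisfy \eqref{sigma}, and let $\sigma\ge\max(\tau,\nu)$ be an integer.
\begin{enumerate}
\item $\|f-\P f\|_s\lesssim\|\U f-f\|_{s+\sigma+2}$.
\item The equation $\U Y-Y=f-\P f$ has a solution with $|Y|_{h-a}\lesssim a^{-\rho\sigma}|f|_h$ for $0<a<h\le1$.
\item A measurable $f$ with $\U f=f$ is almost everywhere constant.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $C$ diagonal. Then $\U-1$ multiplies the $k$-th Fourier coefficient of each entry by a number. This number vanishes on the range of $\P$ and otherwise has modulus $\gtrsim(1+|k|)^{-\sigma}$. This gives 1 and 2. In 3, each entry has invariant, hence constant, modulus. So it can be expanded in a Fourier series.
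\end{proof}

\subsection{Continued fractions}

Let $p_m/q_m$ be the convergents of $\alpha$ and $\beta_m=(-1)^m(q_m\alpha-p_m)$. Recall that
\begin{equation}\label{cf}
\beta_m=\alpha_m\beta_{m-1},\qquad \beta_{m-1}^{-1}=q_m+\alpha_mq_{m-1}.
\end{equation}
In particular the points $j\alpha$, $0\le j<q_m$, are $1/(2q_m)$-separated.

If $p_j'/q_j'$ are the convergents of $\alpha_m$, then $q_{m+j}=q_mq_j'+q_{m-1}p_j'\in[q_mq_j',2q_mq_j']$. If $\alpha_m\in\DC(\gamma,\tau)$, then also $q'_{j+1}\le\gamma^{-1}(q'_j)^\tau$. In that case, for every $L\ge1$,
\begin{equation}\label{denom}
\text{the largest denominator } q\le Lq_m \text{ satisfies } q\ge(\gamma L/2)^{1/\tau}q_m .
\end{equation}

\section{Local Setting}

\begin{Proposition}\label{local}
Given $\gamma>0$ and integers $s\ge1$, $\sigma\ge2$, there are $r$ and $\eps>0$ with the following property. Let $\alpha\in\DC(\gamma,2)$, and let $C$ satisfy \eqref{sigma} with $\nu=\sigma$ and some $\chi>0$. Let $Z:\T\to GL(n,\C)$ be measurable and
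\[
\U Z=(I+F)Z,\qquad \|F\|_r\le\eps,\qquad {\rm Leb}\{\|Z-I\|>\eps\}\le\eps .
\]
Then $Z$ coincides almost everywhere with a map in $C^s(\T,GL(n,\C))$.
\end{Proposition}

It is essential that $\eps$ does not depend on $\chi$, because renormalization gives no control of $\chi$.

\subsection{The averaging step}

Fix $r=4(s+\sigma+2)$ and $\eta=1/100$. We discard an invariant null set, so that the equation for $Z$ holds at every point considered. Let $G=\{\|Z-I\|\le\eps\}$ and
\[
G^*=\big\{x:\ \#\{0\le i<N:\ x+i\alpha\notin G\}\le\sqrt\eps\,N\ \text{ for all }N\ge1\big\}.
\]
Then $G^*\subset G$, and ${\rm Leb}(G^*)\ge1-\sqrt\eps$ by the maximal ergodic theorem.

For $Q\in C^r(\T,GL(n,\C))$ define
\[
Z^Q=Q^{-1}Z,\qquad I+F^Q=(\U Q)^{-1}(I+F)Q,
\]
so that $\U Z^Q=(I+F^Q)Z^Q$. We say that $Q$ has \emph{type} $(\delta,\Lambda)$ if
\[
\|\partial^kF^Q\|_0\le\delta\Lambda^k,\quad \|Q^{-1}\partial^kQ\|_0\le\Lambda^k\quad(0\le k\le r),\qquad \|(Z^Q)^{-1}-I\|\le\eta\ \text{ on }G^*.
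\]

\begin{Lemma}\label{step}
Let $\kappa$ be small in terms of $r,n$, and let $\eps$ be small in terms of $r,n,\kappa,\gamma$. Suppose that $Q$ has type $(\delta,\Lambda)$ with $\Lambda\ge1$, $\delta\le\kappa^2$ and $\delta\Lambda^2\le1$. Then there is $W$ such that $QW$ has type $(\kappa^{1/2}\delta,\kappa^{-1/r}\Lambda)$ and
\[
\|W^{\pm1}\|_0\le2,\qquad \|\partial^k(\U W-W)\|_0\lesssim\delta\Lambda^k\quad(0\le k\le r).
\]
\end{Lemma}

\begin{proof}
Implicit constants depend only on $r$ and $n$.

\emph{Step 1. Averages.} Put $\Pi_0=I$ and $\Pi_{i+1}=(\U\Pi_i)(I+F^Q)$. Then $\U^iZ^Q=\Pi_iZ^Q$. Given $Y$ and $N$, let
\begin{equation}\label{avg}
W=\frac1N\sum_{i=0}^{N-1}\Pi_i^{-1}\,\U^iY .
\end{equation}
Since $(\U\Pi_i)^{-1}=(I+F^Q)\Pi_{i+1}^{-1}$, the sum telescopes when we compare $\U W$ with $(I+F^Q)W$. If $W$ is invertible, we obtain
\begin{align}
F^{QW}&=-N^{-1}(\U W)^{-1}(I+F^Q)\big(\Pi_N^{-1}\U^NY-Y\big),\label{newF}\\
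(Z^{QW})^{-1}&=N^{-1}\sum_{i<N}\U^i\big((Z^Q)^{-1}Y\big).\label{newZ}
\end{align}
For $i\le\eta/\delta$, the Leibniz rule gives
\begin{equation}\label{Pi}
\|\Pi_i^{\pm1}-I\|_0\le2i\delta\le2\eta,\qquad \|\partial^k\Pi_i^{\pm1}\|_0\lesssim\Lambda^k .
\end{equation}

\emph{Step 2. Bringing the conjugacy closer to $I$.} Fix a smooth map $\psi$ on matrices such that $\|\psi-I\|\le1/4$ everywhere, $\psi(X)=X$ for $\|X-I\|\le1/8$, and $\psi(X)=I$ for $\|X-I\|\ge1/4$. Let $W_1$ be given by \eqref{avg} with $Y=\psi(Q^{-1})$ and $N=\lfloor\eta/\delta\rfloor$.

The map $Y$ is non-constant only where $Q^{\pm1}$ is bounded, so $\|\partial^kY\|_0\lesssim\Lambda^k$. Hence $\|W_1-I\|_0\le1/3$ and $\|\partial^kW_1\|_0\lesssim\Lambda^k$. Put $Q_1=QW_1$. By \eqref{newF} there is $K_1\geq 1$ such that $\|\partial^kF^{Q_1}\|_0\le K_1\delta\Lambda^k$.

Let $x\in G^*$ and $i<N$. By \eqref{Pi}, $(Z^Q)^{-1}(x+i\alpha)$ is within $4\eta$ of $I$. If $x+i\alpha\in G$, then at that point $Q^{-1}=Z^QZ^{-1}$ is within $6\eta<1/8$ of $I$. Therefore $Y=Q^{-1}$ there, and $(Z^Q)^{-1}Y=Z^{-1}$ is within $2\eps$ of $I$. The remaining terms of \eqref{newZ} are within $1$ of $I$, and their proportion is at most $\sqrt\eps$. So
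\begin{equation}\label{centered}
\|(Z^{Q_1})^{-1}-I\|\le2\sqrt\eps\quad\text{on }G^*.
\end{equation}

\emph{Step 3. From most points to all points.} Now let $\Pi_i$ be the products associated with $Q_1$, and let $N=\lfloor\eta/(K_1\delta)\rfloor$. They satisfy \eqref{Pi} with $K_1\delta$ in place of $\delta$. We claim that
\begin{equation}\label{claim}
\|\Pi_i-I\|_0\le\kappa\qquad(0\le i\le N).
\end{equation}
We have $\Pi_i=(\U^iZ^{Q_1})(Z^{Q_1})^{-1}$. By \eqref{centered}, $\|\Pi_i-I\|\le\kappa/2$ on $G^*\cap(G^*-i\alpha)$, which has measure at least $1-2\sqrt\eps$.

On the other hand $\U^l\Pi_i=(\U^i\Pi_l)\Pi_i\Pi_l^{-1}$. So for a small $c_1=c_1(r,n)>0$ and any $x$, the function $\|\Pi_i-I\|$ differs from its value at $x$ by at most $\kappa/2$ on the set
\[
\{x+l\alpha+\xi:\ 0\le l\le c_1\kappa/\delta,\ |\xi|\le c_1\kappa/\Lambda\}.
\]
By \eqref{denom} with $m=0$, there is a denominator $q\le c_1\kappa/\delta$ with $q\ge(\gamma c_1\kappa/2\delta)^{1/2}$. Since $\delta\Lambda^2\le1$, the set has measure at least
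\[
\min(1/2,\,2qc_1\kappa/\Lambda)\ge\min\big(1/2,\,\gamma^{1/2}(c_1\kappa)^{3/2}\big)>2\sqrt\eps .
\]
Thus it meets $G^*\cap(G^*-i\alpha)$, and \eqref{claim} follows.

\emph{Step 4. Reducing the error.} Let $W_2$ be given by \eqref{avg} for $Q_1$, with this $N$ and with $Y=I$. Put $W=W_1W_2$. By \eqref{claim} and \eqref{newF},
\[
\|W_2-I\|_0\le2\kappa,\qquad \|F^{QW}\|_0\lesssim\kappa\delta,\qquad \|\partial^kF^{QW}\|_0\lesssim\delta\Lambda^k .
\]
Interpolating between $k=0$ and $k=r$ gives $\|\partial^kF^{QW}\|_0\lesssim\kappa\delta(\kappa^{-1/r}\Lambda)^k$. We also have $\|\partial^kW\|_0\lesssim\Lambda^k$, and hence $\|(QW)^{-1}\partial^k(QW)\|_0\lesssim\Lambda^k$. By \eqref{centered}, $(Z^{QW})^{-1}=(Z^{Q_1})^{-1}W_2$ is within $\eta$ of $I$ on $G^*$. So $QW$ has the required type if $\kappa$ is small. The last estimate of the lemma follows from $\U W-W=F^QW-(\U W)F^{QW}$.
\end{proof}

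\subsection{Proof of Proposition \ref{local}}

Take $\kappa<9^{-4}$ and $\eps\le\kappa^2$ as in Lemma \ref{step}. Then $Q_0=I$ has type $(\kappa^2,1)$. By induction we get maps $Q_{j+1}=Q_jW_j$, where $Q_j$ has type $(\kappa^{2+j/2},\kappa^{-j/r})$.

Only now do we use \eqref{sigma}. Let $D_j=\P W_j$. Since $s+\sigma+2=r/4$, Lemma \ref{cohom} gives
\[
\|W_j-D_j\|_s\lesssim\kappa^{j/4},
\]
with a constant that depends on $\chi$ but not on $j$. Hence $\|D_j^{\pm1}\|\le3$ for all $j\ge j_0$, for some $j_0$. Put $E_j=D_{j_0}\cdots D_{j-1}$ and $\tilde Q_j=Q_jE_j^{-1}$. Since $\U E_j=E_j$,
\[
\tilde Q_j^{-1}\tilde Q_{j+1}=E_jW_jD_j^{-1}E_j^{-1}=I+O_{C^s}(9^j\kappa^{j/4}),\qquad F^{\tilde Q_j}=E_jF^{Q_j}E_j^{-1}\to0 .
\]
So $\tilde Q_j$ converges in $C^s$ to an invertible map $Q$ with $F^Q=0$. Then $\U Z^Q=Z^Q$, and $Z^Q$ is constant by Lemma \ref{cohom}. \qed

\subsection{Gevrey regularity}

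\begin{Proposition}\label{gevrey}
Let $\alpha$, $C$ and $\sigma$ be as in Lemma \ref{cohom}, and let $A\in\G^\rho(\T,GL(n,\C))$ with $\rho\ge1$. If $B\in C^{\sigma+2}(\T,GL(n,\C))$ conjugates $(\alpha,A)$ to $(\alpha,C)$, then $B\in\G^\rho$.
\end{Proposition}

\begin{proof}
Let $B_N$ and $B_N'$ be the Fourier sums of order $N$ of $B$ and $B^{-1}$, and let $h=N^{-1/\rho}$. The tails of both series have $\ell^1$ norm $O(N^{-\sigma-1})$, and the weight in $|\cdot|_h$ is bounded for $|k|\le2N$. Hence $|B_N|_h+|B'_N|_h\lesssim1$ and $|B_N'B_N-I|_h\lesssim N^{-\sigma-1}$. So $|B_N^{-1}|_h\lesssim1$ for large $N$.

For the same reason, the modes $|k|\le2N$ of $AB_N-B_N(\cdot+\alpha)C$ contribute $O(N^{-\sigma-1})$ to its norm $|\cdot|_h$. The other modes involve only the $\hat A(l)$ with $|l|>N$, and their contribution decays faster than any power of $N$. After conjugating by $B_N$ we therefore have
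\[
\U Z=(I+F)Z,\qquad |F|_h\lesssim h^{\rho\sigma}/N,\qquad \|Z-I\|_0\lesssim1/N,
\]
where $Z=B_N^{-1}B$.

We now apply Newton's method. Suppose that $\U Z=(I+F)Z$, $|F|_{h'}\le\delta$ and $\|Z-I\|_0\le1/4$. Solve $\U Y-Y=F-\P F$ with $|Y|_{h'-a}\le e:=Ka^{-\rho\sigma}\delta$, and assume that $e$ is small. Conjugation by $I+Y$ gives $Z'=(I+Y)^{-1}Z$ and
\[
F'=(I+\U Y)^{-1}(\P F+FY)=\P F+O(e\delta)\quad\text{in }|\cdot|_{h'-a}.
\]
Applying $\P$ to $\U Z'-Z'=F'Z'$, we get $(\P F)(\P Z')=O(e\delta)$. Since $\|\P Z'-I\|\le1/2$, it follows that $\P F=O(e\delta)$. Thus $|F'|_{h'-a}\lesssim e\delta$.

Iterate this with $a_j=2^{-j-2}h$. We obtain $e_{j+1}\lesssim e_j^2$ and $e_0\lesssim1/N$. For large $N$ the sum $\sum e_j$ is small, so the hypothesis on $Z$ persists and the product of the maps $I+Y_j$ converges in $|\cdot|_{h/2}$. This gives a $\G^\rho$ conjugacy to $C$. By Lemma \ref{cohom} it differs from $B$ by a constant factor.
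\end{proof}

\section{Global Setting}

Throughout this section the hypotheses of Theorem \ref{rigid} hold. In particular $A\in\G^2$. We call $m$ \emph{good} if $\alpha_m\in\DC(\gamma,\tau)$, where $\gamma$ and $\tau<2$ are given by $\alpha\in\mathcal R$. Fix $K_0$ such that $\ell(B)\le K_0$ outside a set of measure $1/100$. Since $A_p(x)=B(x+p\alpha)C^pB(x)^{-1}$, for every $p$ we have
\begin{equation}\label{tight}
{\rm Leb}\{\ell(A_p)>2K_0\}\le1/50 .
\end{equation}

\subsection{Growth in complex strips}

\begin{Lemma}\label{growth}
There are $y_0>0$ and $N_0\le y_0^{-2}$ such that $y_k=2^{-k}y_0$ and $N_k=4^kN_0$ satisfy
\[
S(y_k,N_k)\le c/(4y_k)\qquad\text{for all }k\ge0 .
\]
\end{Lemma}

\begin{proof}
Put $\theta_k=y_kS(y_k,N_k)$ and $\mu_k=y_kM(N_k)$. We take $N_0=q_m$ with $m$ good and $y_0=\omega/N_0$. The constant $\omega$ will be chosen large first, and then $m$ will be chosen large. In particular $N_ky_k^2=\omega^2/N_0\le1$.

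\emph{Step 1. The first scales.} The functions $\ell(A_p)/p$ are uniformly bounded and tend to $0$ in measure, hence in $L^1$. By subadditivity and unique ergodicity, $M(N)=o(N)$. Next, $S(y,N)\le(N/p+1)S(y,p)$, and $S(y,p)\to M(p)$ as $y\to0$. So $S(\omega/N,N)=o(N)$. Therefore, for fixed $\omega$,
\begin{equation}\label{init}
\theta_0,\ \mu_0,\ \mu_1,\ \mu_2\to0\qquad\text{as }m\to\infty .
\end{equation}

\emph{Step 2. Halving the strip.} Suppose that $\theta_k\le c/4$, so that Lemma \ref{compare} applies. Let $p\le N_k$ and $u=\ell(P_p^{y_k})$. Then $u\le M(N_k)+1$ on $\T$. By the three lines theorem, $u\le M(N_k)+1+\frac12S(y_k,N_k)$ on $\T_{y_{k+1}}$. Passing to $P^{y_{k+1}}$ adds at most $1$, and passing to $N_{k+1}$ multiplies the bound by at most $4$. Hence
\begin{equation}\label{theta}
\theta_{k+1}\le\theta_k+2\mu_k+4y_k .
\end{equation}

\emph{Step 3. Growth on the real circle.} Suppose that $\theta_k\le c/4$ and $k\ge3$, and let $u$ be as above. The mean $\mathcal I(v)=\int_\T u(x+iv)\,dx$ is convex and lies between $0$ and $c/(4y_k)$. So
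\begin{equation}\label{slope}
\mathcal I(v)\le\mathcal I(0)+\frac{c|v|}{4y_k^2}\qquad(|v|\le y_k).
\end{equation}
By \eqref{tight}, $\mathcal I(0)\le2K_0+1+M(N_k)/50$.

Let $q$ be the largest denominator not exceeding $N_{k-3}$. By \eqref{denom},
\[
y_kq\gtrsim\omega\,(4^{1/\tau}/2)^k,\qquad\text{and }\ 4^{1/\tau}/2>1 .
\]
In particular $1/q\le y_k$ if $\omega$ is large. Fix $x\in\T$. The discs of radius $1/(4q)$ centred at $x+j\alpha$, $0\le j<q$, are disjoint. The submean inequality gives
\[
\frac1q\sum_{j<q}u(x+j\alpha)\le3\max_{|v|\le1/q}\mathcal I(v).
\]
On the other hand $A_p(x)=A_j(x+p\alpha)^{-1}A_p(x+j\alpha)A_j(x)$, so $\ell(A_p(x))\le u(x+j\alpha)+1+2M(q)$ for all $j<q$. Taking the supremum over $x$ and $p$, we find
\[
M(N_k)\le2M(q)+\tfrac{3}{50}M(N_k)+K+K/(y_k^2q).
\]
We absorb the second term on the right and multiply by $y_k$. Since $y_kM(q)\le\mu_{k-3}/8$, this gives
\begin{equation}\label{mu}
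\mu_k\le\tfrac12\mu_{k-3}+Ky_k+K\omega^{-1}(2/4^{1/\tau})^k,
\end{equation}
where $K$ does not depend on $k$, $m$ or $\omega$.

\emph{Step 4. Induction.} Suppose that $\theta_0,\dots,\theta_k\le c/4$. Summing \eqref{mu} and then \eqref{theta}, we get
\[
\theta_{k+1}\le\theta_0+4(\mu_0+\mu_1+\mu_2)+K'(y_0+\omega^{-1}),
\]
with $K'$ independent of $k$, $m$ and $\omega$. Choose $\omega$ so that $K'/\omega\le c/8$. By \eqref{init}, the right side is at most $c/4$ when $m$ is large.
\end{proof}

\subsection{A priori bounds}

\begin{Lemma}\label{bounds}
There are points $x_m\in\T$, defined for large $m$, such that $\ell(B(x_m))\le K_0$ and the following holds.
\begin{enumerate}
\item The maps $Z_m(\xi)=B(x_m)^{-1}B(x_m+\beta_{m-1}\xi)$ tend to $I$ in measure on $[-4,4]$.
\item For each $r$, the maps $\xi\mapsto A_p(x_m+\beta_{m-1}\xi)^{\pm1}$ with $p\in\{q_{m-1},q_m\}$ are bounded in $C^r([-4,4])$, uniformly in $m$.
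\end{enumerate}
\end{Lemma}

\begin{proof}
Let $k$ be the least integer with $N_k\ge q_m$. Then $y_k^{-2}$ is comparable to $q_m$. Let $u=\ell(P_p^{y_k})$ and $t=10/q_m$, so that $t<y_k$ for large $m$. Denote by $\bar u(x)$ the mean of $u$ over the circle of radius $t$ centred at $x\in\T$. By subharmonicity $\bar u\ge u$, and \eqref{slope} gives
\[
\int_\T(\bar u-u)\,dx=\frac1{2\pi}\int_0^{2\pi}\big(\mathcal I(t\sin\phi)-\mathcal I(0)\big)\,d\phi\le\frac{ct}{4y_k^2}\lesssim1 .
\]
By Markov's inequality and \eqref{tight}, there is a set of $x$ of measure at least $1/2$ on which $\ell(B(x))\le K_0$ and $\bar u(x)\le K$ for both values of $p$. Here $K$ is independent of $m$. Since $u\ge0$, the Poisson inequality gives $u\le3K$ on the disc of radius $t/2$ about any such $x$.

As $\beta_{m-1}\le1/q_m$, the holomorphic maps $\xi\mapsto P_p^{y_k}(x+\beta_{m-1}\xi)^{\pm1}$ are then uniformly bounded for $|\xi|\le5$. The Cauchy estimates and Lemma \ref{compare} give 2 for any choice of $x_m$ in this set.

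Translation is continuous for convergence in measure. Hence
\[
\int_\T\int_{-4}^4\min\big(1,\|B(x)^{-1}B(x+\beta_{m-1}\xi)-I\|\big)\,d\xi\,dx\to0,
\]
and we can choose $x_m$ in the same set so that 1 holds.
\end{proof}

\subsection{Renormalization and proof of Theorem \ref{rigid}}

We may assume that $C={\rm diag}(e^{2\pi i\phi_j})$, with $\phi_j=\phi_l$ whenever the eigenvalues are equal. Let $\sigma\ge\max(2,\nu)$ be an integer. Take $r$ and $\eps$ from Proposition \ref{local} with $s=\sigma+2$.

Let $m$ be good and large. Put $\beta=\beta_{m-1}$, $a=(-1)^{m-1}q_{m-1}$ and $b=(-1)^mq_m$. Then $a\alpha\equiv\beta$ and $b\alpha\equiv\alpha_m\beta$ modulo $1$. Define on $\R$
\[
U(\xi)=B(x_m)^{-1}A_a(x_m+\beta\xi)B(x_m),\qquad V(\xi)=B(x_m)^{-1}A_b(x_m+\beta\xi)B(x_m).
\]
By \eqref{conj}, almost everywhere on $\R$,
\begin{equation}\label{action}
Z_m(\xi+1)C^a=U(\xi)Z_m(\xi),\qquad Z_m(\xi+\alpha_m)C^b=V(\xi)Z_m(\xi).
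\end{equation}
By Lemma \ref{bounds} and the identity $A_{-p}(x)=A_p(x-p\alpha)^{-1}$, the maps $U-C^a$ and $V-C^b$ are bounded in $C^{r+1}([-3,3])$. By \eqref{action} they tend to $0$ in measure there as $m\to\infty$. So they tend to $0$ in $C^r([-3,3])$.

Next we normalize this pair. Let $\Omega(\xi)={\rm diag}(e^{2\pi i\xi\{a\phi_j\}})$, where $\{\cdot\}$ is the fractional part. Thus $\Omega(1)=C^a$. Fix a smooth function $\zeta$ equal to $0$ near $0$ and to $1$ near $1$. On $[0,1]$ set
\[
X(\xi)=\Omega(\xi)+\zeta(\xi)\big(U(\xi-1)\Omega(\xi-1)-\Omega(\xi)\big),
\]
and extend $X$ to $\R$ by $X(\xi+1)=U(\xi)X(\xi)$. For large $m$ the map $X$ is smooth and invertible, and $X-\Omega\to0$ in $C^r([0,2])$.

By \eqref{action}, $Z'=X^{-1}Z_m\Omega$ is $1$-periodic, and it conjugates $(\alpha_m,A')$ to $(\alpha_m,C')$, where
\[
A'=X(\cdot+\alpha_m)^{-1}VX,\qquad C'=C^b\,\Omega(\alpha_m)^{-1}.
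\]
It follows that the smooth map $A'$ is $1$-periodic. Moreover $\|A'-C'\|_r\to0$, and $Z'\to I$ in measure on $\T$.

It remains to check \eqref{sigma} for $(\alpha_m,C')$. By \eqref{cf}, $b-\alpha_ma=(-1)^m/\beta$. So the eigenvalues of $C'$ are $e^{2\pi i\phi'_j}$, where $\phi_j'=(-1)^m\phi_j/\beta+\alpha_m\lfloor a\phi_j\rfloor$. If $\phi_j=\phi_l$ then $\phi_j'=\phi_l'$. Otherwise, let $k,k'\in\Z$ satisfy $|\phi'_j-\phi'_l+k\alpha_m+k'|\le1$. Then
\[
\beta(\phi'_j-\phi'_l+k\alpha_m+k')\equiv(-1)^m(\phi_j-\phi_l)+k''\alpha\pmod 1
\]
for an integer $k''$ with $|k''|\le K_m(1+|k|)$. Hence \eqref{sigma} holds for $(\alpha_m,C')$ with the same $\nu$ and some $\chi>0$.

For large good $m$, Proposition \ref{local} therefore shows that $Z'$ is almost everywhere equal to an invertible $C^{\sigma+2}$ map. The same is true of $Z_m=XZ'\Omega^{-1}$ on $\R$, and hence of $B$. Finally, $\alpha$ is Diophantine with exponent $\tau$ because $\alpha_m$ is. So $B\in\G^\rho$ by Proposition \ref{gevrey}. \qed

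\section{Failure of Rigidity}

Let $\alpha\in\T^d$ be Diophantine, and let $J(r)$ be the closed ball of radius $r$ about $0$. There are $0<a<d<b$ such that for all small $r$:
\begin{itemize}
\item[(D1)] the balls $J(3r)+t\alpha$, for integers $0\le t\le r^{-a}$, are pairwise disjoint;
\item[(D2)] for every $x$, the set $\{x+t\alpha:\ 1\le t\le r^{-b}\}$ meets $J(r/2)$.
\end{itemize}
For almost every $\alpha$ this holds with any $a<d<b$. These are classical consequences of Khintchine's theorem and the transference theorems \cite[Ch.~V, VII]{Ca}.

\subsection{Stations}

Let $R_\theta$ be the rotation by the angle $\theta$, and put
\[
U(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad L(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad D(H)=\begin{pmatrix}H&0\\0&H^{-1}\end{pmatrix}.
\]
For $|\theta|<\pi$, $p=-\tan(\theta/2)$ and $q=\sin\theta$, direct computation gives
\begin{equation}\label{words}
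\begin{gathered}
R_\theta=U(p)L(q)U(p)=L(-p)U(-q)L(-p),\\
D(H)=U(H)L(-1/H)U(H)\,U(-1)L(1)U(-1).
\end{gathered}
\end{equation}
Let $E_i=U$ for odd $i$ and $E_i=L$ for even $i$, and let $D_i(H)=D(H)^{(-1)^i}$. Then
\begin{equation}\label{amplify}
D_i(H)E_i(f)D_i(H)^{-1}=E_i(f/H^2).
\end{equation}

Consider smooth maps $B:\T^d\to SL(2,\R)$ and $\varphi:\T^d\to\R/2\pi\Z$. They define the cocycle $A=B(\cdot+\alpha)R_\varphi B^{-1}$. Write $\varphi_t=\sum_{0\le j<t}\varphi(\cdot+j\alpha)$, and for a matrix $g$ put
\[
[g]_t(x)=R_{\varphi_t(x)}\,g\,R_{-\varphi_t(x)} .
\]
A \emph{station} for $(B,\varphi)$ of radius $r$, height $H\ge1$ and length $\ell$ is a sequence of times $0<t_1<\dots<t_\ell\le r^{-a}$ such that
\[
B(x)=I,\qquad B(x+t_i\alpha)=[D_i(H)]_{t_i}(x)\qquad(x\in J(r),\ 1\le i\le\ell).
\]

Let $f_1,\dots,f_\ell$ be smooth functions supported in the interior of $J(r)$. Define $\K(x+t_i\alpha)=[E_i(f_i(x))]_{t_i}(x)$ for $x\in J(r)$, and $\K=I$ elsewhere. By (D1),
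\begin{equation}\label{visit}
(R_\varphi\K)_{t}(x)=R_{\varphi_t(x)}\prod_{t_i<t}E_i(f_i(x))\qquad(x\in J(r),\ 0\le t\le t_\ell+1),
\end{equation}
where the factors with larger $i$ stand on the left. By \eqref{amplify}, $B(\cdot+\alpha)R_\varphi\K B^{-1}=A(I+\Delta)$, where
\begin{equation}\label{cost}
\Delta(x+t_i\alpha)=\big[E_i(f_i(x)/H^2)-I\big]_{t_i}(x)\quad(x\in J(r)),\qquad \Delta=0\text{ elsewhere}.
\end{equation}
Thus factors of size $H$ can be inserted in the reduced cocycle $R_\varphi$ by changing $A$ by only $O(1/H)$.

Fix $\zeta:\R^d\to[0,1]$, smooth, equal to $1$ on the unit ball and supported in the ball of radius $3/2$. For any $\varphi$, any $H$ and small $r$, we get a station of length $8$ with $t_i=i$ by setting
\begin{equation}\label{first}
B(x+i\alpha)=\big[D_i(H^{\zeta(x/r)})\big]_i(x)\quad(x\in J(3r),\ 1\le i\le8),\qquad B=I\text{ elsewhere}.
\end{equation}

\subsection{The iterative Lemma}

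\begin{Lemma}\label{build}
Let $(B,\varphi)$ have a station of radius $r$, height $H$ and length $5$. Let $r'<r/6$ and $k\ge1$ satisfy $96kr^{-b}\le(r')^{-a}$. Suppose that $\varphi_t$ oscillates by at most $1$ on $J(3r')$ for all $t\le96kr^{-b}$. Then there is a smooth map $Z:\T^d\to SL(2,\R)$ with the following properties.
\begin{enumerate}
\item $Z=I$ outside a set of measure $O((r')^{d-a})$.
\item $(BZ,\varphi)$ has a station of radius $r'$, height $H^k$ and length $8$, with $t_1'>t_1$.
\item The cocycle defined by $(BZ,\varphi)$ is $A(I+\Delta)$, where $\Delta$ is given by \eqref{cost} for the functions $f_i$ in \eqref{fi} below.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $0=s_0<s_1<\cdots$ be the successive times with $s_l\alpha\in J(r/2)$. By (D1) and (D2), $t_5<s_{l+1}-s_l\le r^{-b}$. Put $T=s_{96k}\le(r')^{-a}$ and $J'=J(3r')$. The balls $J'+t\alpha$, $0\le t\le T$, are disjoint, and each $J'+s_l\alpha$ lies in the interior of $J(r)$. Let $\zeta_2=\zeta(\cdot/r')$ and $\zeta_1=\zeta(2\,\cdot/3r')$. Then $\zeta_1$ is supported in the interior of $J'$ and equals $1$ on the support of $\zeta_2$.

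Choose a sequence of elementary matrices $G_l(m_l)$, $0\le l<96k$, with $G_l\in\{U,L\}$ and $|m_l|\le H$, made of eight blocks of length $12k$. In the $i$-th block, the first $6k$ matrices have product $D_i(H^k)$, later ones standing on the left. This is possible by \eqref{words}. The last $6k$ matrices are the inverses of the first $6k$, in reverse order. Then for every real $z$ the product of the $G_l(zm_l)$ over each block is $I$.

We now realize $G_l(m_l\zeta_2)$ during the $l$-th visit to the station. On $J'$ choose a smooth function $\theta_l$ with $|\theta_l(0)|\le\pi/2$, congruent modulo $\pi$ to $\varphi_{s_l}$ if $G_l=U$, and to $\varphi_{s_l}+\pi/2$ if $G_l=L$. By the oscillation hypothesis, $|\theta_l|\le\pi/2+1<\pi$. Let $p=-\tan(\theta_l/2)$ and $q=\sin\theta_l$. For $x\in J'$ and $l<96k$ put
\begin{equation}\label{fi}
(f_5,f_4,f_3,f_2,f_1)(x+s_l\alpha)=(p\zeta_1,\ q\zeta_1,\ \pm m_l\zeta_2,\ -q\zeta_1,\ -p\zeta_1)(x),
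\end{equation}
with the sign $+$ if $G_l=U$ and $-$ if $G_l=L$. Put $f_i=0$ elsewhere. Where $\zeta_2=0$, the product $E_5(f_5)\cdots E_1(f_1)$ is $I$. Where $\zeta_1=1$, it is $R_{\theta_l}U(\pm m_l\zeta_2)R_{-\theta_l}$ by \eqref{words}. In both cases it equals $[G_l(m_l\zeta_2(x))]_{s_l}(x)$.

For $x\in J'$ and $0\le t\le T$, define $Y_t(x)$ by $(R_\varphi\K)_t(x)=R_{\varphi_t(x)}Y_t(x)$. The map $\K$ differs from $I$ only on the balls $J'+(s_l+t_i)\alpha$. So \eqref{visit} gives
\[
Y_{s_{l+1}}=G_l(m_l\zeta_2)\,Y_{s_l}.
\]
Hence $Y_0=Y_T=I$ on all of $J'$. Also $Y_t=I$ outside the support of $\zeta_1$. Define
\[
Z(x+t\alpha)=[Y_t(x)]_t(x)\quad(x\in J',\ 0\le t\le T),\qquad Z=I\text{ elsewhere}.
\]
Then $Z$ is smooth and $Z(\cdot+\alpha)R_\varphi=R_\varphi\K Z$ on $\T^d$. This proves 1 and 3.

For 2, take $t_i'=s_{(12i-6)k}$, $1\le i\le8$. On $J(r')$ we have $\zeta_2=1$, so $Y_{t_i'}=D_i(H^k)$ there. Moreover $B=I$ on $J(r')$ and on $J(r')+t_i'\alpha$, since these balls lie in $J(r)$.
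\end{proof}

\subsection{Proof of Theorem \ref{flex}}

Let $C=R_\varphi$ with $\varphi$ constant. We need $\rho'\in(1,\rho)$, $\lambda>1$ and $\eta>0$ such that
\begin{equation}\label{param}
\lambda\mu<\eta,\qquad \eta(\lambda-1)<\lambda a-b,\qquad\text{where }\mu=1/(\rho-\rho').
\end{equation}
For any Diophantine $\alpha$, take $\lambda=2b/a$ and $\eta$ small. Then \eqref{param} holds for all large $\rho$. For almost every $\alpha$ and any $\rho>1+1/d$, first choose $\rho'$, $\lambda$ and $\eta$ with $\lambda\mu<\eta<d$, and then choose $a$ and $b$ close to $d$.

Take $\zeta\in\G^{\rho'}$, let $r_0$ be small, and set
\[
r_{j+1}=r_j^\lambda,\qquad k_j=\big\lceil r_j^{-\eta(\lambda-1)}\big\rceil,\qquad H_0=\exp(r_0^{-\eta}),\qquad H_{j+1}=H_j^{k_j}.
\]
By induction $H_j\ge\exp(r_j^{-\eta})$. By \eqref{param}, $96k_jr_j^{-b}\le r_{j+1}^{-a}$.

Start from the map $B^{(0)}$ in \eqref{first} and apply Lemma \ref{build} repeatedly. We obtain maps $B^{(j)}$ with stations of radius $r_j$ and height $H_j$, and cocycles
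\[
A^{(j)}=B^{(j)}(\cdot+\alpha)\,C\,(B^{(j)})^{-1},\qquad A^{(j+1)}=A^{(j)}(I+\Delta_j).
\]
Since $\varphi$ is constant, so are the angles $\theta_l$. By \eqref{cost} and \eqref{fi}, $\Delta_j$ is a sum of $480k_j$ translates of $\zeta_1$ and $\zeta_2$, each multiplied by a constant matrix of norm at most $1/H_j$. So \eqref{cutoff} gives
\[
|\Delta_j|_1\lesssim k_j\exp\big(Kr_j^{-\lambda\mu}-r_j^{-\eta}\big),
\]
which is summable. Also $|A^{(0)}|_1<\infty$, because $A^{(0)}\in\G^{\rho'}$. Therefore $A^{(j)}$ converges to some $A\in\G^\rho(\T^d,SL(2,\R))$.

The series $\sum r_j^{d-a}$ converges. By the Borel--Cantelli lemma, $B^{(j)}(x)$ is eventually constant in $j$ for almost every $x$. Its limit $B$ is measurable and satisfies $B(x+\alpha)C=A(x)B(x)$ almost everywhere.

Finally, let $m\le r_j^{-a}$ be the first time of the $j$-th station. These first times increase with $j$. By (D1) and \eqref{cost}, every $\Delta_{j'}$ with $j'\ge j$ vanishes at the points $t\alpha$, $0\le t<m$. Hence
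\[
\|A_m(0)\|=\|A^{(j)}_m(0)\|=\|B^{(j)}(m\alpha)\,C^m\|=H_j\ge\exp(m^{\eta/a}).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{real}}

Write the given cocycle as $R_\Phi$, where $\Phi$ is the sum of a linear function and a periodic function which is H\"older with exponent $\vartheta\le1$. Let $e=(3b+1)/\vartheta$, and fix an integer $\lambda>\max(e+b+1,\,b/a)$. With $r_0$ small, set
\[
k=2\lambda,\qquad r_j=r_0^{\lambda^j},\qquad H_j=2^{k^j}.
\]
Let $\Phi^{(j)}$ be a mollification of $\Phi$ at scale $r_j^e$, and let $\psi_j=\Phi^{(j+1)}-\Phi^{(j)}$. Then $\|\psi_j\|_0\lesssim r_j^{3b+1}$.

We construct pairs $(B^{(j)},\varphi^{(j)})$ with stations of radius $r_j$, height $H_j$ and length $8$. We start with $\varphi^{(0)}=\Phi^{(0)}$ and the map \eqref{first}. In describing step $j$ we drop the index from $r$, $B$ and $\varphi$.

\emph{Step 1. Moving $\psi_j$ to the station.} By (D2) there is a smooth partition of unity $(w_t)_{1\le t\le r^{-b}}$ with $w_t$ supported in the interior of $J(r)-t\alpha$. It is obtained by normalizing the functions $\zeta(2(\cdot+t\alpha)/r)$. The function
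\[
\psi_j^\sharp=\sum_t(w_t\psi_j)(\cdot-t\alpha)
\]
is supported in the interior of $J(r)$, and $\|\psi_j^\sharp\|_0\lesssim r^{2b+1}$. Put $\varphi^{(j+1)}=\varphi+\psi_j^\sharp(\cdot-t_8\alpha)$. Each $w_t\psi_j$ has been translated by at most $2r^{-b}$ steps of the rotation. Therefore
\begin{equation}\label{transfer}
\varphi^{(j+1)}-\varphi^{(j)}-\psi_j=g_j(\cdot+\alpha)-g_j,\qquad \|g_j\|_0\lesssim r^{b+1}.
\end{equation}

\emph{Step 2. Inserting it in the cocycle.} Take $f_1=\dots=f_5=0$, $f_6=f_8=\tan(\psi_j^\sharp/2)$ and $f_7=-\sin\psi_j^\sharp$. By \eqref{words}, $E_8(f_8)E_7(f_7)E_6(f_6)=R_{\psi_j^\sharp}$. Define
\[
Z(x+t\alpha)=\Big[\prod_{t_i<t}E_i(f_i(x))\Big]_t(x)\quad(x\in J(r),\ 0\le t\le t_8),\qquad Z=I\text{ elsewhere}.
\]
By \eqref{visit}, $R_\varphi\K Z=Z(\cdot+\alpha)R_{\varphi^{(j+1)}}$. So the pair $(BZ,\varphi^{(j+1)})$ defines the cocycle $A(I+\Delta)$, with $\Delta$ as in \eqref{cost}. The times $t_1,\dots,t_5$ still form a station for this pair, and $Z=I$ outside a set of measure $O(r^{d-a})$.

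\emph{Step 3. The next station.} We apply Lemma \ref{build} to this pair with $r'=r^\lambda$, and call the result $(B^{(j+1)},\varphi^{(j+1)})$. The condition $96kr^{-b}\le(r')^{-a}$ holds because $\lambda a>b$.

For the oscillation condition, note that $\psi_i^\sharp$ has Lipschitz constant $O(r_i^{-2b-1}+r_i^{-b}r_{i+1}^{-e})=O(r_{i+1}^{-e-1})$. So $\varphi^{(j)}$ has Lipschitz constant $O(r^{-e-1})$. For $t\le96kr^{-b}$, the oscillation of $\varphi_t^{(j+1)}$ on $J(3r')$ is therefore
\[
\lesssim r^{-b}\big(r^{\lambda-e-1}+\|\psi_j^\sharp\|_0\big),
\]
which is less than $1$ when $r_0$ is small.

\emph{Step 4. Convergence.} Consider the cutoffs, the function $\psi_j^\sharp$, and the derivatives of the Birkhoff sums used in step $j$. For each $l$, their $C^l$ norms are bounded by a power of $1/r_j$ whose exponent does not depend on $j$. By \eqref{cost} and \eqref{fi}, the two perturbations $\Delta$ made in step $j$ have $C^l$ norm at most $K_lH_j^{-1}r_j^{-K_l}$. Since $k>\lambda$, we have $\log H_j/|\log r_j|\to\infty$, and these bounds are summable. So the cocycles converge in $C^\infty$ to some $A$.

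As before, $B^{(j)}$ converges almost everywhere to a measurable map $B$. By \eqref{transfer}, $\varphi^{(j)}$ converges uniformly to $\Phi+g(\cdot+\alpha)-g$, where $g=\sum g_j$. Thus $BR_g$ conjugates $(\alpha,A)$ to $(\alpha,R_\Phi)$. \qed

\end{document}
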